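\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Fc}{\mathcal{F}_\kappa}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\gp}[3]{\langle #1|#2\rangle_{#3}}
\DeclareMathOperator{\Sus}{Sus}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Codings of optimal multiplicity]{Codings of optimal multiplicity for the topological flow on hyperbolic groups}
\author{Claude}
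\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F67; Secondary 37B10, 37D40, 54F45}
\keywords{Hyperbolic groups, symbolic coding, topological dimension}

\begin{document}

\begin{abstract}
We code the topological flow of an arbitrary non-elementary hyperbolic group by a mixing subshift of finite type, so that the coding is generically one-to-one and everywhere at most $M(d+1)^2$-to-one. Here $d$ is the topological dimension of the boundary and $M$ is the largest order of an isotropy group. The bound is best possible for every torsion-free group and for every virtually free group. For the geodesic flow of a closed negatively curved $n$-manifold, the least possible bound is exactly $n^2$. The main step is an equivariant symbolic extension of the boundary whose fibers have at most $d+1$ points.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how close to injective a symbolic coding of the flow of a hyperbolic group can be. We show that this is governed by the dimension of the boundary and by torsion, and we give the exact answer for torsion-free groups and for virtually free groups.

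Let $\G$ be a non-elementary hyperbolic group, and let $\kappa$ be the cocycle defined by a strongly hyperbolic metric. The group acts through $\kappa$ on $\Ft:=\partial^2\G\times\R$, and the compact quotient $\Fc$ carries Mineyev's \emph{topological flow} $\{\Phi_t\}$ \cite{Min} (see Section \ref{Sec:flow}). A \emph{coding} is a continuous surjection
\[
\Pi:\Sus(\Sigma,r)\to\Fc
\]
commuting with the flows, where $\Sus(\Sigma,r)$ is the suspension of a subshift of finite type $(\Sigma,\sigma)$ under a positive continuous function $r$. The \emph{multiplicity} of $\Pi$ is the supremum of the cardinalities of its fibers. Cantrell and Tanaka proved that there is always a coding of finite multiplicity with $\Sigma$ transitive and $r$ H\"older continuous \cite[Theorem 1.1]{CT}.

Let $d:=\dim\partial\G$ be the topological dimension. Let $\G_0$ be the finite kernel of the action on $\partial\G$, and let $M$ be the largest order of a finite subgroup of $\G/\G_0$ fixing two distinct points of $\partial\G$. Thus $M=1$ if $\G$ is torsion-free. A point of $\Fc$ is \emph{doubly transitive} if its $\alpha$-limit set and its $\omega$-limit set are both equal to $\Fc$. Our main result is the following.

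\begin{theorem}\label{Thm:main}
For every non-elementary hyperbolic group $\G$, there is a coding $\Pi:\Sus(\Sigma,r)\to\Fc$ such that
\begin{itemize}
\item[(1)] $(\Sigma,\sigma)$ is topologically mixing and $r$ is H\"older continuous;
\item[(2)] every doubly transitive point has exactly one preimage;
\item[(3)] every point has at most $M(d+1)^2$ preimages.
\end{itemize}
\end{theorem}

The doubly transitive points form a residual set, which has full measure for every ergodic invariant probability measure of full support. Hence $\Pi$ is a measurable isomorphism for all such measures.

We say that a coding \emph{lifts} if there are continuous maps $\pi:\Sigma\to\Ft$ and $w:\Sigma\to\G$ with
\begin{equation}\label{Eq:lift}
\Pi[\omega,0]=[\pi(\omega)]\quad\text{and}\quad\Phi_{r(\omega)}\pi(\omega)=w(\omega)\,\pi(\sigma\omega).
\end{equation}
The codings in \cite{CT} and in Theorem \ref{Thm:main} lift. If $M=1$, then every coding lifts, because $\Ft\to\Fc$ is a covering map and $\Sigma$ is totally disconnected.

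\begin{theorem}\label{Thm:lower}
Every coding of $\Fc$ has multiplicity at least $M$. Every coding that lifts has multiplicity at least $(d+1)^2$.
\end{theorem}

Since $d=0$ exactly when $\G$ is virtually free, the two theorems give the following.

\begin{corollary}\label{Cor:exact}
The least multiplicity of a coding of $\Fc$ is $(d+1)^2$ if $M=1$, and it is $M$ if $\G$ is virtually free. The flow is conjugate to a suspension of a subshift of finite type if and only if $\G$ is virtually free and $M=1$.
\end{corollary}

When both $M>1$ and $d>0$, we do not determine the least multiplicity. For codings that lift, it lies between $\max\{M,(d+1)^2\}$ and $M(d+1)^2$. For the action on the boundary, on the other hand, we obtain the optimal bound for all groups.

\begin{theorem}\label{Thm:boundary-intro}
For every non-elementary hyperbolic group $\G$, there are a subshift $Z$ over $\G$ and a continuous equivariant surjection $Z\to\partial\G$ whose fibers have at most $d+1$ points.
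\end{theorem}

By a theorem of Hurewicz, $d+1$ cannot be lowered even if equivariance is dropped.

Let us compare these results with earlier work. The coding in \cite{CT} refines that of \cite{Tan}, and it was used in \cite{Can} to study mixing and orbit counting. It comes from Cannon's automaton, its multiplicity is not made explicit, and it is not shown to be generically injective. A second approach goes through Markov partitions \cite{Sin,Bow73}, which Pollicott extended to metric Anosov flows \cite{Pol}. H\"older regularity of the resulting codings is due to Constantine, Lafont and Thompson \cite{CLT} and to Dilsavor and Thompson \cite{DT}. Dilsavor has shown that $\Fc$ is metric Anosov; see the account for torsion-free groups in \cite{CMR}. For such groups, therefore, parts (1) and (2) of Theorem \ref{Thm:main} should be regarded as known. That approach does not apply when $M>1$, since the flow is then not expansive (Section \ref{Sec:torsion}). Moreover, the bound on fibers that it provides is the square of the number of rectangles, as in \cite{Bow70}. To our knowledge, the sharp bound is new even for geodesic flows of closed hyperbolic manifolds of dimension at least three.

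Symbolic extensions of $\partial\G$ were constructed by Coornaert and Papadopoulos \cite{CP}. For a single homeomorphism of a $d$-dimensional compact space whose periodic points form a zero-dimensional set, Kulesza \cite{Kul} found a zero-dimensional extension with fibers of size at most $(d+1)^d$. Ikegami, Kato and Ueda improved this to $2^d$; see \cite{KM}. The number $2^d$ is what one gets by cutting along walls in general position. To reach $d+1$, all translates of the walls have to meet as in a brick pattern.

We achieve this in three steps. First we build cross sections with long return times, following the ideas of marker lemmas \cite{Kri,Gut} and of long thin covers \cite{BLR}. Next we put on each section a cover of multiplicity $d+1$, using a theorem of Buyalo and Lebedeva \cite{BL}. Finally we let each member of the cover be corrected by the covers on later sections, as in Sinai's construction \cite{Sin}. The difficulty is that nearby orbits receive different corrections, and independent corrections would multiply the number of codes. We arrange that, near a given forward endpoint, the backward endpoints which are sensitive to a correction form bounded clusters, and we let each cluster share one correction (Lemma \ref{Lem:local}). This proves Theorem \ref{Thm:boundary-intro}. The flow is then coded through $Z\times Z$, in analogy with Putnam's fiber products for Smale spaces \cite{Put}.

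The paper is arranged as follows. Section \ref{Sec:pre} collects preliminaries, and Section \ref{Sec:sections} constructs the cross sections. Theorem \ref{Thm:boundary-intro} is proved in Section \ref{Sec:boundary}, Theorem \ref{Thm:main} in Section \ref{Sec:coding}, and Theorem \ref{Thm:lower} in Section \ref{Sec:lower}. Section \ref{Sec:examples} contains examples.

\subsection*{Notations}
We write $X:=\partial\G$ and $o$ for the identity of $\G$. A constant is \emph{uniform} if it depends only on the group and on the choices made in Section \ref{Sec:pre}. The notation $f\asymp g$ means that $f/g$ is bounded above and below by positive constants. Subshifts of finite type are presented as spaces of bi-infinite edge paths in finite directed graphs, and $[\sigma\omega,t]=[\omega,t+r(\omega)]$ in $\Sus(\Sigma,r)$.

\section{Preliminaries}\label{Sec:pre}

\subsection{Hyperbolic groups}

We use standard facts on hyperbolic groups freely; see \cite{GH}. Fix a left-invariant strongly hyperbolic metric $\hat d$ on $\G$, quasi-isometric to a word metric \cite[Definition 2.1]{CT}, with Gromov product $\gp{\cdot}{\cdot}{g}$. Strong hyperbolicity implies that the limit
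\[
\beta(g,\xi):=\lim_{h\to\xi}\bigl(\hat d(g,h)-\hat d(o,h)\bigr)
\]
exists and is a cocycle, H\"older continuous in $\xi\in X$. It also implies that
\begin{equation}\label{Eq:SH}
\beta(g,\xi)-\beta(g,\xi')\to0\quad\text{as }\gp{\xi}{\xi'}{o}\to\infty,
\end{equation}
uniformly as long as $\gp{g}{\xi}{o}$ stays bounded.

Averaging $\hat d$ over pairs of distinct cosets of $\G_0$ gives a strongly hyperbolic metric on $\G/\G_0$ with the same cocycle $\beta$. \emph{We therefore assume from now on that $\G_0$ is trivial.} Then the fixed set in $X$ of each element $h\ne o$ is nowhere dense. Indeed, if it had interior, it would contain both fixed points of an infinite order element $g$. A power of $g$ would commute with $h$ and preserve the fixed set, which would then be all of $X$.

Fix a visual metric $\rho\asymp\exp(-a\gp{\cdot}{\cdot}{o})$ on $X$, where $a>0$. It is doubling, and $d<\infty$. Put $\rho_g(\xi,\xi'):=\rho(g^{-1}\xi,g^{-1}\xi')$. On $X\times X$ we always use the maximum of the distances in the two coordinates.

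\subsection{Topological flows}\label{Sec:flow}

A \emph{line} is a point $x=(\eta,\xi)$ of $\partial^2\G=X^2\setminus\{\text{diagonal}\}$, with backward endpoint $\eta$ and forward endpoint $\xi$. Define
\[
\kappa(g,x):=\tfrac12\bigl(\beta(g^{-1},\eta)-\beta(g^{-1},\xi)\bigr),\qquad g\cdot(x,t):=(gx,\,t-\kappa(g,x)).
\]
This action on $\Ft$ is proper and cocompact \cite[Lemma 3.2]{Tan}, and it commutes with $\Phi_s(x,t):=(x,t+s)$. We set $\Fc:=\G\backslash\Ft$. The number $M$ is the largest order of $\Stab(v)$ for $v\in\Ft$.

Fix a compact set $\mathcal K\subset\Ft$ whose translates cover $\Ft$, and let $\Omega_0$ be its projection to $\partial^2\G$. The \emph{location} of $v\in\Ft$ is
\[
A(v):=\{g\in\G: g^{-1}v\in\mathcal K\}.
\]
It is a non-empty set of uniformly bounded diameter, and $A(gv)=gA(v)$. The map $t\mapsto A(\eta,\xi,t)$ is a rough geodesic from $\eta$ to $\xi$ with uniform constants. Put
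\[
\rho_v:=\max_{g\in A(v)}\rho_g,\qquad \tau_v(x):=\frac1{\#A(v)}\sum_{g\in A(v)}\kappa(g^{-1},x).
\]
The metric $\rho_v$ is $\Stab(v)$-invariant. The function $\tau_v$ is H\"older continuous, and the cocycle identity gives $g\cdot(x,\tau_v(x))=(gx,\tau_{gv}(gx))$.

For $v=(x_v,t_v)$, let $W(v)$ be the open $\rho_v$-ball about $x_v$ of a small uniform radius. We choose the radius so that $\rho_v(\eta,\xi')$ is uniformly bounded below for $(\eta,\xi),(\eta',\xi')\in W(v)$. Then $\tau_v(x_v)=t_v+O(1)$, and $A(x,\tau_v(x))$ is within a uniform distance of $A(v)$ for all $x\in W(v)$.

\begin{lemma}\label{Lem:geom}
The following hold, with uniform constants in (2) and (4).
\begin{itemize}
\item[(1)] If $\gp{g}{\xi}{o}\le B$, then $\rho_g(\xi,\xi')\le C_B\,\rho(\xi,\xi')$ for all $\xi'\in X$.
\item[(2)] There is $c>0$ such that, for $v=(\eta,\xi,t)$ and $v'=\Phi_Tv$ with $T\ge0$, we have $\rho_{v'}\asymp e^{aT}\rho_v$ on the $\rho_{v'}$-ball of radius $c$ about $\xi$, and $\rho_v\asymp e^{aT}\rho_{v'}$ on the $\rho_v$-ball of radius $c$ about $\eta$.
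\item[(3)] If $\eta,\eta'\neq\xi$, then $\rho_{(\eta,\xi,t)}(\eta,\eta')\to0$ as $t\to\infty$.
\item[(4)] For $x\in W(v)\cap W(v')$, we have $\tau_{v'}(x)-\tau_v(x)=\pm\hat d(A(v),A(v'))+O(1)$. If this distance is large enough, then the sign does not depend on $x$.
\item[(5)] Let $(\eta,\xi)$ range in a compact set of lines. As $\rho(\xi,\xi')\to0$, the distance between $g^{-1}(\eta,\xi,t)$ and $g^{-1}(\eta,\xi',t)$ tends to $0$, uniformly for $t\le0$ and $g\in A(\eta,\xi,t)$. The analogous statement holds for backward endpoints and $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (1)--(3) follow from the estimate
\[
\gp{\xi}{\xi'}{g'}=\max\{0,\gp{\xi}{\xi'}{g}-\hat d(g,g')\}+O(1),
\]
which holds when $g'$ is near a ray from $g$ to $\xi$. In (4), the line $x$ passes near both locations. If $(\eta,\xi)$ and $(\eta',\xi')$ gave opposite signs, then $\rho_v(\xi,\eta')$ or $\rho_v(\xi',\eta)$ would be small, contrary to the choice of $W(v)$. Part (5) follows from (1) and \eqref{Eq:SH}.
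\end{proof}

\begin{lemma}\label{Lem:irreducible}
Every coding remains surjective when restricted to a suitable irreducible component of $\Sigma$. This component is not a single cycle.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{CT}, some point has $\omega$-limit set $\Fc$. The $\omega$-limit set of a preimage lies over one irreducible component and maps onto $\Fc$. Finally, $\Fc$ is not a single orbit.
\end{proof}

\subsection{Dimension}

We use the following facts on separable metric spaces \cite[Sections 1.2, 1.5 and 1.12]{Eng}.
\begin{itemize}
\item A countable union of closed sets of dimension at most $k$ has dimension at most $k$.
\item If $Y$ is a subset with $\dim Y\le0$, then every point has arbitrarily small open neighborhoods whose boundaries miss $Y$.
\item An open finite-to-one continuous surjection does not raise dimension.
\item (Hurewicz) A continuous map from a compact zero-dimensional space onto a space of dimension $k$ has a fiber with at least $k+1$ points.
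\end{itemize}
We also need the following form of \cite[Theorem 1.1]{BL}.

\begin{theorem}[Buyalo and Lebedeva]\label{Thm:BL}
Let $Y$ be a metric space and $Y'$ a compact metric space. Suppose that, for all small $r>0$, every subset of $Y$ of diameter at most $r$ admits a map to $Y'$ which multiplies distances by $1/r$, up to a bounded factor independent of $r$ and of the subset. Then there is $\delta>0$ such that, for all small $r$, the space $Y$ has an open cover of multiplicity at most $\dim Y'+1$, mesh at most $r$ and Lebesgue number at least $\delta r$.
\end{theorem}

\section{Cross sections with long return times}\label{Sec:sections}

A \emph{section} is a pair $D=(v,O)$, where $v\in\Ft$ is the \emph{center} and the \emph{domain} $O$ is a $\Stab(v)$-invariant open set with $\overline O\subset W(v)$. We think of $D$ as the graph of $\tau_v$ over $O$, and we write $O_D$, $\tau_D$, $\rho_D$ and $A(D)$ for $O$, $\tau_v$, $\rho_v$ and $A(v)$. A \emph{family} is a $\G$-invariant set of sections with finitely many orbits. By properness, the graphs in a family form a locally finite collection. A family is \emph{$\ell$-separated} if
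\[
|\tau_D(x)-\tau_{D'}(x)|>\ell\quad\text{whenever $D\ne D'$ and $x\in\overline{O_D}\cap\overline{O_{D'}}$}.
\]
This property persists when the domains are slightly enlarged. The family is \emph{weakly $\ell$-separated} if the inequality holds on $O_D\cap O_{D'}$. If the domains of finitely many weakly $\ell$-separated families together cover a compact set, then we can shrink them so that each family is $\ell$-separated and the set is still covered.

A line $x$ is \emph{$L$-short} if $gx=x$ and $0<|\kappa(g,x)|\le L$ for some $g\in\G$. Let $\Pc_L$ be the set of $L$-short lines. It is invariant under $\G$ and under exchanging endpoints. It meets each compact set in a finite set, because only finitely many $g$ can occur there and each has infinite order. In particular, $\Pc_L$ is empty for small $L$.

\begin{lemma}\label{Lem:small}
Let $x\notin\Pc_L$ and $v=(x,t)$, and let $Y\subset\partial^2\G$ be $\G$-invariant with $\dim Y\le0$. There are arbitrarily small neighborhoods $O$ of $x$ such that $(v,O)$ is a section with $L$-separated orbit and $\partial O\cap Y=\emptyset$.
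\end{lemma}

\begin{proof}
Take a small neighborhood whose boundary misses $Y$, and intersect its translates under $\Stab(v)$. By properness, only finitely many $g\notin\Stab(v)$ can violate the separation of $(v,O)$ and $g(v,O)$. If one of them did so for arbitrarily small $O$, then $gx=x$ and $|\kappa(g,x)|\le L$. This forces $\kappa(g,x)=0$, so $g\in\Stab(v)$, a contradiction.
\end{proof}

\begin{lemma}\label{Lem:select}
Let $D_1,\dots,D_k$ be sections with $\ell$-separated orbits, and let $Y$ be a $\G$-invariant set missing each $\partial O_{D_i}$. The domains can be replaced by open subsets so that the orbits together form a weakly $\ell$-separated family whose domains cover $Y\cap\bigcup_i\G O_{D_i}$.
\end{lemma}

\begin{proof}
Suppose that $D_1,\dots,D_{i-1}$ have been modified. Consider those translates $D$ of the modified sections for which $|\tau_D-\tau_{D_i}|\le\ell$ somewhere on $O_D\cap O_{D_i}$. There are finitely many, and the stabilizer of the center of $D_i$ permutes them. Remove their closed domains from $O_{D_i}$. By induction all boundaries still miss $Y$, so each removed point of $Y$ lies in one of the open sets $O_D$. Sections with empty domain are discarded.
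\end{proof}

\begin{proposition}\label{Prop:marker}
For every $N>0$, there are a non-empty countable $\G$-invariant set $E\subset X$, a family $\mathcal D$ and a number $\theta>0$ with the following properties. Write $\widehat O_D$ for the open $\theta$-neighborhood of $O_D$ in the metric $\rho_D$.
\begin{itemize}
\item[(1)] With the enlarged domains $\widehat O_D$, the sections in $\mathcal D$ form an $N$-separated family.
\item[(2)] If $x=(\eta,\xi)$ and $\xi\notin E$, then there are $D\in\mathcal D$ with $\tau_D(x)$ arbitrarily large such that $O_D$ contains the $\rho_D$-ball of radius $\theta$ about $x$.
\item[(3)] If $x=(\eta,\xi)$ and $\xi\in E$, then only finitely many $D\in\mathcal D$ satisfy $x\in\widehat O_D$ and $\tau_D(x)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $L$ so large that $\Pc_L\neq\emptyset$ and that $L(40d+20)^{-2d}$ exceeds both $N$ and a large uniform constant. Let $E$ be the set of endpoints of lines in $\Pc_L$. All domains below are chosen with closures disjoint from $\Pc_L$.

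\emph{Step 1: a compact set to be covered.} Let $\Omega$ be obtained from $\Omega_0$ by removing small open neighborhoods of the finitely many points of $\Pc_L\cap\Omega_0$. We claim that if $x=(\eta,\xi)$ and $\xi\notin E$, then $g^{-1}x\in\Omega$ for some $g\in A(x,t)$ with $t$ arbitrarily large.

Otherwise, for all large $t$ and all $g\in A(x,t)$, the line $g^{-1}x$ is close to some $y_g\in\Pc_L\cap\Omega_0$. If $g'\in A(x,t')$ and $|t-t'|\le1$, then $g^{-1}g'$ lies in a fixed finite set. The short lines $y_g$ and $g^{-1}g'y_{g'}$ are then close, and so they are equal if the neighborhoods were small enough. Thus $gy_g$ is a single short line which passes near $A(x,t)$ for all large $t$. Hence $\xi\in E$, which proves the claim.

\emph{Step 2: covering by $2d+1$ families.} The space $\partial^2\G$ is a union of invariant sets $Y_0,\dots,Y_{2d}$ of dimension at most $0$. Indeed, an invariant set of dimension at most $k$ has a countable base whose relative boundaries have dimension at most $k-1$. The union of all translates of these boundaries has dimension at most $k-1$, and its complement has dimension at most $0$. Now use induction, starting from $\dim\partial^2\G\le2d$.

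For each $j$, cover $\Omega$ by finitely many sections given by Lemma \ref{Lem:small} with $Y=Y_j$, and apply Lemma \ref{Lem:select}. After shrinking, we obtain $2d+1$ families, each $L$-separated, whose domains together cover $\Omega$.

\emph{Step 3: merging two families.} Let $\mathcal V$ and $\mathcal W$ be $\ell$-separated, where $\ell\le L$, and suppose that $\ell':=\ell/(40d+20)$ exceeds a large uniform constant. We construct an $\ell'$-separated family whose domains cover those of both.

Fix $j\in\{0,\dots,2d\}$, an orbit representative $D\in\mathcal V$ and $x\in\overline{O_D}$. Since $\mathcal W$ is $\ell$-separated, there is $s\in\{10j\ell',(10j+5)\ell'\}$ such that $\tau_D(x)+s$ is more than $2\ell'$ away from $\tau_{D'}(x)$ for every $D'\in\mathcal W$ with $x\in\overline{O_{D'}}$. Apply Lemma \ref{Lem:small}, with $Y=Y_j$, at the center $(x,\tau_D(x)+s)$. We take the domain so small that the new section $D''$ has the following properties:
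\begin{itemize}
\item its closed domain lies in a slight enlargement of $O_D$, for which $\mathcal V$ is still $\ell$-separated;
\item $|\tau_{D''}-\tau_D-s|<\ell'/2$ on its closed domain;
\item it is separated by more than $\ell'$ from all sections in $\mathcal W$.
\end{itemize}
Call $D$ the parent of $D''$. Finitely many such sections cover the closed domains of the representatives. Lemma \ref{Lem:select} turns their orbits into a weakly $\ell'$-separated family $\mathcal V_j$, which covers the part of $Y_j$ lying in the closed domains of $\mathcal V$.

Let $j\ne j'$, and consider sections of $\mathcal V_j$ and $\mathcal V_{j'}$ over a common line. Their times differ by at least $4\ell'$ if they have the same parent, and by at least $\ell-(20d+6)\ell'>\ell'$ otherwise. Thus, after shrinking the $\mathcal V_j$, the family $\mathcal W\cup\bigcup_j\mathcal V_j$ is as required.

\emph{Step 4: conclusion.} Merging $2d$ times, we obtain an $N$-separated family $\mathcal D$ whose domains cover $\Omega$. For small $\theta$, part (1) holds, and the closures of the sets $\widehat O_D$ miss $\Pc_L$. Part (2) follows from Step 1, if $\theta$ is smaller than a Lebesgue number for a finite subcover of $\Omega$.

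For (3), choose $\eta_0$ with $(\eta_0,\xi)\in\Pc_L$. The $\rho_D$-distance between $\widehat O_D$ and $\Pc_L$ has a positive lower bound independent of $D$. By Lemma \ref{Lem:geom}(3), however, $\rho_D(\eta,\eta_0)\to0$ when $x\in\widehat O_D$ and $\tau_D(x)\to\infty$.
\end{proof}

\section{A symbolic extension of the boundary}\label{Sec:boundary}

\subsection{Covers at a small scale}

\begin{lemma}\label{Lem:quotient}
Let $H<\G$ be finite. Equip $X$ with an $H$-invariant metric bi-Lipschitz to $\rho$, and $X/H$ with the quotient metric. There is $\delta\in(0,1/2)$ such that, for all small $r$, the space $X/H$ has a finite cover of mesh at most $r$ for which every ball of radius $\delta r$ meets at most $d+1$ members.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $H$ and on the metric, which we denote by $\rho'$. We verify the hypothesis of Theorem \ref{Thm:BL}. A subset of $X/H$ of diameter at most $r$ lifts into a closed ball $B(\xi,r)$. For some $s\in\{r,2r,\dots,2^{\#H}r\}$, no $h\in H$ satisfies $4s<\rho'(\xi,h\xi)\le8s$. Then
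\[
H':=\{h\in H:\rho'(\xi,h\xi)\le4s\}
\]
is a subgroup. For $\xi_1,\xi_2\in B(\xi,r)$, the distance between their images in $X/H$ is $\min_{h\in H'}\rho'(\xi_1,h\xi_2)$, and all the points $h\xi_2$ in this minimum lie in $B(\xi,5s)$.

Choose $g$ on a ray from $o$ to $\xi$, at distance $a^{-1}\log(1/s)-O(1)$ from $o$, so that $\rho_g\asymp r^{-1}\rho'$ on $B(\xi,5s)$. For $h\in H'$, this ray and its image under $h$ stay close up to that distance, so $\hat d(g,hg)=O(1)$. Hence $g^{-1}H'g$ belongs to a finite list of finite subgroups $H_1,\dots,H_k$. If it equals $H_i$, then $g^{-1}$ induces a map from our subset to $X/H_i$ which multiplies distances by $1/r$ up to a bounded factor.

The disjoint union of the spaces $X/H_i$ is compact and has dimension at most $d$, so Theorem \ref{Thm:BL} applies. Remove from each member of the resulting cover the points within half the Lebesgue number of its complement, and pass to a finite subcover.
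\end{proof}

The next lemma provides the data on one section. The cover $\Qc$ will be used for forward endpoints, and the net $\Nc$ for backward endpoints.

\begin{lemma}\label{Lem:local}
There are uniform constants $R\ge1$ and $\lambda>0$ with the following property. Let $v\in\Ft$ and $H:=\Stab(v)$, let $E\subset X$ be countable, and let $\e>0$ be small. Measure distances with $\rho_v$. There exist
\begin{itemize}
\item a finite $H$-invariant set $\Nc\subset X$ which is $\e$-dense,
\item a finite $H$-invariant open cover $\Qc$ of $X$,
\item an equivalence relation $\sim_\nu$ on $\Qc$ for each $\nu\in\Nc$, and an equivalence relation $\sim_q$ on $\Nc$ for each $q\in\Qc$, both depending $H$-equivariantly on the index,
\end{itemize}
such that the following hold. Write $q^+$ for the closed $\lambda\e$-neighborhood of $q$, and put $\Qc_\xi:=\{q\in\Qc:\xi\in q^+\}$.
\begin{itemize}
\item[(1)] For $q\in\Qc$, we have $\diam q^+\le\e$ and $\partial q\cap E=\emptyset$.
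\item[(2)] Each $\Qc_\xi$ has at most $d+1$ elements, and they lie in distinct $H$-orbits.
\item[(3)] Each $\sim_q$-class has diameter at most $R\e$. For each $\sim_\nu$-class $J$, the set $|J|:=\bigcup_{q\in J}q^+$ has diameter at most $R\e$.
\item[(4)] Let $\nu,\nu'\in\Nc$ be within distance $4\e$. If $\Qc_\xi$ is contained neither in one $\sim_\nu$-class nor in one $\sim_{\nu'}$-class, then $\nu\sim_q\nu'$ for every $q\in\Qc_\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to translation there are finitely many pairs $(A(v),H)$. Hence the doubling constant and the constant $\delta$ of Lemma \ref{Lem:quotient} are uniform.

Let $\Nc$ be a maximal $H$-invariant set in which points of different orbits are at distance at least $\e$. Every point of $X$ is at distance less than $\e$ from $\Nc$. By doubling, there is a uniform bound $\Delta$ on the number of points of $\Nc$ in a closed ball of radius $3\e$. Also by doubling, there is a uniform $K$ such that the orbits in $\Nc$ can be colored by $1,\dots,K$, with distinct orbits within distance $4M\Delta\e$ receiving different colors. If $\nu$ has color $i$, put $r_\nu:=(1+i/K)\e$.

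Apply Lemma \ref{Lem:quotient} with $r:=\e/(4K(3M+1))$. Split the preimage in $X$ of each member of the cover into components, where two points are in the same component if they are joined in that preimage by a chain with steps shorter than $r$. The preimage lies in $M$ balls of radius $r$, so each component has diameter at most $3Mr$. Distinct components of one preimage are at distance at least $r$. Let $\Qc$ consist of the open $s$-neighborhoods of all components, where $s\in(0,\delta r/2)$ is chosen so that their boundaries miss $E$. Define $\lambda$ by $\lambda\e=\delta r/2$. Then (1) and (2) hold, and in fact $\diam q^+\le\e/(4K)$.

Define $q\sim_\nu q'$ to mean that
\[
\{\nu'\in\Nc:\dist(\nu',q^+)<r_\nu\}=\{\nu'\in\Nc:\dist(\nu',q'^+)<r_\nu\}.
\]
These sets are non-empty, so $\diam|J|\le6\e$ for every class $J$.

Call $\nu$ \emph{critical} for $q$ if $q^+$ meets $q'^+$ for some $q'\not\sim_\nu q$. In that case some $\nu'\in\Nc$ satisfies
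\[
|\dist(\nu',q^+)-r_\nu|\le\e/(4K).
\]
Such a point $\nu'$ lies within $3\e$ of any given point of $q$, and it determines the color of $\nu$. So at most $\Delta$ colors occur among the points critical for $q$.

Let $\sim_q$ be generated by the pairs of points which are critical for $q$ and within distance $4\e$ of each other. A class with more than $M\Delta$ points would contain $M\Delta+1$ critical points forming a set of diameter at most $4M\Delta\e$. They would lie in at least $\Delta+1$ orbits, all of different colors, which is impossible. Thus (3) holds with $R:=\max\{6,4M\Delta\}$. In (4), both $\nu$ and $\nu'$ are critical for every $q\in\Qc_\xi$, and the conclusion follows.
\end{proof}

We denote the classes for $\sim_\nu$ and $\sim_q$ by $[q]_\nu$ and $[\nu]_q$, respectively.

\subsection{Construction of the extension}

By Lemma \ref{Lem:geom}(2), there are uniform constants $c_1,C_1>0$ with the following property. Suppose that a line $(\eta,\xi)$ meets a section $D$, and meets a section $D'$ more than $N$ units of time later. Then, with $\mu:=C_1e^{-aN}$,
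\begin{equation}\label{Eq:contract}
\begin{aligned}
\rho_D(\xi,\xi')&\le\mu\,\rho_{D'}(\xi,\xi')&&\text{if }\rho_{D'}(\xi,\xi')\le c_1,\\
\rho_{D'}(\eta,\eta')&\le\mu\,\rho_D(\eta,\eta')&&\text{if }\rho_D(\eta,\eta')\le c_1.
\end{aligned}
\end{equation}
We make our choices in the following order.
\begin{itemize}
\item Take $R$ and $\lambda$ from Lemma \ref{Lem:local}.
\item Take $N$ so large that $\mu(R+2)\le\min\{\lambda,1/2\}$, and that Lemma \ref{Lem:geom}(4) determines the sign of time differences larger than $N$.
\item Take $E$, $\mathcal D$ and $\theta$ from Proposition \ref{Prop:marker}.
\item Take $\e$ small, with $(R+3)\e<\min\{\theta,c_1\}$.
\end{itemize}
In particular, all lines in $\widehat O_D\cap\widehat O_{D'}$ meet $D$ and $D'$ in the same order. Apply Lemma \ref{Lem:local} at one center in each $\G$-orbit of centers of $\mathcal D$, and fix a total order on the set of $H$-orbits in $\Qc$. By translation, we obtain equivariant data $\Nc_D$, $\Qc_D$ for all $D\in\mathcal D$. We omit the subscript when $D$ is clear.

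A \emph{box} on $D$ is a triple $b=(D,q,I)$, where $q\in\Qc_D$ and $I$ is a $\sim_q$-class with $I\times q^+\subset\widehat O_D$. The set $\mathcal B$ of boxes is countable and has finitely many $\G$-orbits. A pair $(\xi,\chi)\in X\times\{0,1\}^{\mathcal B}$ is \emph{admissible} if, for every box $b=(D,q,I)$,
\[
\xi\in q\ \Longrightarrow\ \chi(b)=1\ \Longrightarrow\ \xi\in q^+.
\]
The admissible pairs form a compact set.

Let $(\xi,\chi)$ be admissible, and let $\nu\in\Nc_D$. Consider those $q$ for which $(D,q,[\nu]_q)$ is a box on which $\chi=1$. They belong to $\Qc_\xi$, so they lie in distinct orbits. If $q$ is the first of them in the fixed order, we call $[q]_\nu$ the \emph{label} of $\chi$ at $(D,\nu)$. If there is no such $q$, the label is empty. A non-empty label $J$ satisfies $\xi\in|J|$. Since $(R+3)\e<\theta$ and $\Qc$ covers $X$, we also have:
\begin{itemize}
\item[(L)] If $(\nu,\xi)$ is within $2\e$ of $O_D$, then $(D,q,[\nu]_q)$ is a box for every $q\in\Qc_\xi$, and the label at $(D,\nu)$ is $[q]_\nu$ for some $q\in\Qc_\xi$.
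\end{itemize}

A \emph{probe} for a box $b=(D,q,I)$ is a tuple $(\eta,\zeta,D',\nu)$ such that
\begin{itemize}
\item $(\eta,\zeta)\in I\times\partial q$;
\item $D'$ is the first section after $D$ along the line $(\eta,\zeta)$ with $(\eta,\zeta)\in O_{D'}$;
\item $\nu\in\Nc_{D'}$ and $\rho_{D'}(\nu,\eta)\le\e$.
\end{itemize}
The section $D'$ exists because $\zeta\notin E$. Since the domains are open and $I\times\partial q$ is compact, the time needed to reach $D'$ is bounded. So only finitely many pairs $(D',\nu)$ occur in probes for $b$. We say that $\chi$ \emph{triggers} $b$ if, for some probe, the label $J$ at $(D',\nu)$ satisfies $\zeta\in|J|$. This condition depends on finitely many coordinates of $\chi$. For admissible pairs we have:
\begin{itemize}
\item[(T1)] If $\xi\in\partial q$, then $b$ is triggered. Indeed, take $\zeta=\xi$ and use (L).
\item[(T2)] If $b$ is triggered through a probe, then $\rho_{D'}(\xi,\zeta)\le R\e$. Hence $\rho_D(\xi,\zeta)\le\lambda\e$ by \eqref{Eq:contract}, and $\xi\in q^+$.
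\end{itemize}

Define $Z$ to be the set of admissible pairs such that, for every box $b=(D,q,I)$,
\begin{equation}\label{Eq:rule}
\chi(b)=1\iff\text{$\xi\in q$ or $\chi$ triggers $b$}.
\end{equation}
By (T1), the condition is unchanged if $q$ is replaced by $\overline q$, so it is closed. Thus $Z$ is a compact metrizable $\G$-space, and $p(\xi,\chi):=\xi$ is equivariant.

\subsection{Chains of boxes}

Fix $\xi\in X$. A \emph{link} $b\to b'$ toward $\xi$ consists of a probe $(\eta,\zeta,D',\nu)$ for $b$ with $\rho_{D'}(\zeta,\xi)\le(R+1)\e$, together with a box $b'$ of the form $(D',q',[\nu]_{q'})$. A \emph{chain} toward $\xi$ is a finite or infinite sequence of consecutive links.

\begin{lemma}\label{Lem:chain}
Let $b_0\to b_1\to\cdots$ be a chain toward $\xi$, with $b_i=(D_i,q_i,I_i)$ and probes $(\eta_i,\zeta_i,D_{i+1},\nu_{i+1})$. Put $x:=(\eta_0,\xi)$.
\begin{itemize}
\item[(1)] The line $x$ lies in every $\widehat O_{D_i}$, and $\tau_{D_i}(x)$ increases with $i$.
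\item[(2)] We have $\rho_{D_i}(\eta_0,\nu_i)\le3\e/2$ for $i\ge1$.
\item[(3)] If $O_{D}$ contains the $\rho_D$-ball of radius $\e$ about $x$, then $D$ does not lie strictly between $D_i$ and $D_{i+1}$ along $x$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Eq:contract}, we have $\rho_{D_0}(\xi,\zeta_0)\le\lambda\e$, so $x\in I_0\times q_0^+\subset\widehat O_{D_0}$. Assume inductively that
\[
x\in\widehat O_{D_i}\quad\text{and}\quad\rho_{D_i}(\eta_0,\eta_i)\le(R+2)\e.
\]
Applying \eqref{Eq:contract} to the line $(\eta_i,\zeta_i)$ gives $\rho_{D_{i+1}}(\eta_0,\eta_i)\le\e/2$. This proves (2) for $i+1$. It also shows that $x$ is within $(R+1)\e$ of $(\eta_i,\zeta_i)\in O_{D_{i+1}}$. So $x\in\widehat O_{D_{i+1}}$, and the two lines meet $D_i$ and $D_{i+1}$ in the same order. Since $\eta_{i+1}$ and $\nu_{i+1}$ both lie in $I_{i+1}$, we get $\rho_{D_{i+1}}(\eta_0,\eta_{i+1})\le(R+2)\e$. This completes the induction.

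Suppose that $D$ as in (3) lies strictly between $D_i$ and $D_{i+1}$. Applying \eqref{Eq:contract} to $x$ gives $\rho_D(\eta_0,\eta_i)\le\e/2$ and $\rho_D(\xi,\zeta_i)\le\e/2$. Then $(\eta_i,\zeta_i)\in O_D$, and this line also meets $D$ between $D_i$ and $D_{i+1}$. This contradicts the definition of a probe.
\end{proof}

\begin{lemma}\label{Lem:differ}
There is $\delta_1>0$ with the following property. Let $(\xi,\chi),(\xi',\chi')\in Z$, and let $b$ be a box on $D$ with $\chi(b)\ne\chi'(b)$ and $\rho_D(\xi,\xi')<\delta_1$. Then there is a link $b\to b'$ toward $\xi$, with probe $(\eta,\zeta,D',\nu)$, such that $\chi(b')\ne\chi'(b')$ and the labels of $\chi$ and $\chi'$ at $(D',\nu)$ differ.
\end{lemma}

\begin{proof}
By equivariance it suffices to find $\delta_1$ for a single box $b=(D,q,I)$. The admissible pairs which do not trigger $b$ form a compact set. By (T1), its projection to $X$ misses $\partial q$, so the parts of this projection inside and outside $q$ are a positive distance apart. Take $\delta_1$ smaller than this distance. We also require that $\rho_D(\xi,\xi')<\delta_1$ imply $\rho_{D'}(\xi,\xi')\le\e$ for the finitely many $D'$ occurring in probes for $b$.

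By \eqref{Eq:rule}, exactly one of $\chi,\chi'$ then triggers $b$. For a probe through which it does so, the two labels differ, and $\rho_{D'}(\zeta,\xi)\le(R+1)\e$ by (T2). Since the labels differ, $\chi$ and $\chi'$ differ on some box $(D',q',[\nu]_{q'})$.
\end{proof}

\subsection{Properties of the extension}

Fix a compatible metric $\dist$ on $Z$. An expansive action on a compact zero-dimensional metrizable space is conjugate to a subshift, so the next theorem contains Theorem \ref{Thm:boundary-intro}.

\begin{theorem}\label{Thm:boundary}
The extension $p:Z\to X$ has the following properties.
\begin{itemize}
\item[(1)] Every fiber is non-empty and has at most $d+1$ points. The fibers over $E$ are single points.
\item[(2)] The space $Z$ is zero-dimensional, and the action on it is expansive.
\item[(3)] For all $B,\alpha>0$, there is $\delta>0$ such that $\dist(z,z')<\delta$ and $\gp{g}{p(z)}{o}\le B$ imply $\dist(g^{-1}z,g^{-1}z')<\alpha$.
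\end{itemize}
\end{theorem}

\begin{proof}
\emph{The fibers are non-empty.} Fix $\xi$. By (T2), whether an admissible pair $(\xi,\chi)$ triggers $b$ depends only on the values of $\chi$ at the boxes $b'$ with a link $b\to b'$ toward $\xi$. By Lemma \ref{Lem:chain}(1), these links form no cycle. Given a finite set of boxes, put $\chi(D,q,I):=\mathbf 1_q(\xi)$ outside that set, and define $\chi$ on it recursively by \eqref{Eq:rule}. By (T2), the pair stays admissible at each step. Compactness now gives a point of $Z$ over $\xi$.

\emph{The fibers are small.} Let $(\xi,\chi)$ and $(\xi,\chi')$ be distinct points of $Z$. Lemma \ref{Lem:differ} produces an infinite chain toward $\xi$ such that the labels of $\chi$ and $\chi'$ differ at every $(D_i,\nu_i)$ with $i\ge1$. By Lemma \ref{Lem:chain}(1) and Proposition \ref{Prop:marker}(3), this is impossible if $\xi\in E$.

Now suppose that $\xi\notin E$ and that there are $d+2$ points over $\xi$. Choose such a chain for each pair of them, and fix $\eta\ne\xi$. By Proposition \ref{Prop:marker}(2) and Lemma \ref{Lem:geom}(3), there is a section $D$ such that $O_D$ contains the $\theta$-ball about $(\eta,\xi)$ and, for each of the finitely many chains, $\rho_D(\eta,\eta_0)\le\e/2$ and $D$ comes after $D_0$ along $(\eta_0,\xi)$. By Lemma \ref{Lem:chain}, every one of these chains passes through $D$, and it does so at a net point in
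\[
V:=\{\nu\in\Nc_D:\rho_D(\nu,\eta)\le2\e\}.
\]
So the $d+2$ points have pairwise different tuples of labels on $V$.

On the other hand, (L) applies to each $\nu\in V$. If $\Qc_\xi$ lies in one $\sim_\nu$-class, then the label at $(D,\nu)$ is that class. For the remaining $\nu\in V$, Lemma \ref{Lem:local}(4) shows that the boxes $(D,q,[\nu]_q)$ with $q\in\Qc_\xi$ do not depend on $\nu$. Hence all these $\nu$ select the same first element $q$. The tuple of labels on $V$ is therefore $([q]_\nu)_{\nu\in V}$ for a single $q\in\Qc_\xi$. There are at most $d+1$ such tuples, a contradiction. This proves (1).

\emph{Proof of (2).} Points of one fiber are separated by the open and closed sets $\{\chi(b)=1\}$. Let $\xi\ne\xi'$, and take an open ball $U\ni\xi$ with $\xi'\notin\overline U$ and $\partial U\cap E=\emptyset$. For $\zeta\in\partial U$, choose $D$ with $(\xi',\zeta)\in O_D$. By (L), there is a box $(D,q,I)$ with $\zeta\in q$. Moreover $\xi'\notin q^+$, since $\{\xi'\}\times q^+\subset\widehat O_D$. Choose finitely many such boxes $b_j$ whose sets $q$ cover $\partial U$. Then
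\[
p^{-1}(U)\cup\bigcup_j\{\chi(b_j)=1\}
\]
is unchanged if $U$ is replaced by $\overline U$, so it is open and closed. It contains the fiber over $\xi$ and misses the fiber over $\xi'$. Thus $Z$ is zero-dimensional.

Given two points of $Z$ in different fibers, we can translate the line joining their images into $\Omega_0$. Given two points in one fiber, we can translate a box on which they differ to one of finitely many representatives. This proves expansivity.

\emph{Proof of (3).} Write $z=(\xi,\chi)$ and $z'=(\xi',\chi')$. Lemma \ref{Lem:geom}(1) controls the $X$-coordinate. It remains to show, for each fixed box $b$, that $\chi(gb)=\chi'(gb)$ whenever $z'$ is close enough to $z$ and $\gp{g}{\xi}{o}\le B$.

Consider a chain toward $\xi$ starting at $gb$. By Lemma \ref{Lem:chain}(1), its locations $A(D_i)$ advance along a ray from $g$ to $\xi$, staying within a bounded distance of it. The steps are bounded, since there are finitely many orbits of boxes. The ray passes within $B+O(1)$ of $o$. Hence there is $B'$, depending only on $B$ and $b$, with the following two properties. An infinite chain must enter the finite set $\mathcal B'$ of boxes located within distance $B'$ of $o$. Until a chain enters $\mathcal B'$, we have $\gp{h}{\xi}{o}\le B'$ for $h\in A(D_i)$, and so $\rho_{D_i}(\xi,\xi')\le C_{B'}\rho(\xi,\xi')$.

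Take $\delta$ so small that $\dist(z,z')<\delta$ implies $\chi=\chi'$ on $\mathcal B'$ and $C_{B'}\rho(\xi,\xi')<\delta_1$. If $\chi(gb)\ne\chi'(gb)$, then Lemma \ref{Lem:differ} extends a chain of boxes on which $\chi\ne\chi'$ until it enters $\mathcal B'$. This is a contradiction.
\end{proof}

\begin{corollary}\label{Cor:forward}
For each $B>0$, there is $\alpha_B>0$ with the following property. Let $z\ne z'$ lie over $\xi$, and let $g_k\to\xi$ satisfy $\gp{\eta}{\xi}{g_k}\le B$ for some $\eta\ne\xi$. Then $\dist(g_k^{-1}z,g_k^{-1}z')\ge\alpha_B$ for all large $k$.
\end{corollary}

\begin{proof}
Choose $h$ such that $\dist(h^{-1}z,h^{-1}z')$ is at least the expansivity constant. For large $k$ we have $\gp{h}{\xi}{g_k}\le B+O(1)$. Apply Theorem \ref{Thm:boundary}(3) to $g_k^{-1}z$ and $g_k^{-1}z'$ with $g=g_k^{-1}h$.
\end{proof}

\section{Symbolic coding}\label{Sec:coding}

\subsection{An equivariant coding}

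Let
\[
Z^{(2)}:=\{(z_-,z_+)\in Z^2:p(z_-)\ne p(z_+)\}.
\]
The space $Z^{(2)}\times\R$ carries the translation flow and the proper cocompact $\G$-action defined by pulling back $\kappa$. We write $P$ for the projections $Z^{(2)}\to\partial^2\G$ and $Z^{(2)}\times\R\to\Ft$. Their fibers have at most $(d+1)^2$ points.

We first construct a global cross section. Take $\ell>0$ with $\Pc_\ell=\emptyset$, and cover $\Omega_0$ by finitely many sections $(v,O)$ with $\ell$-separated orbits. Replace each $O$ by a compact open $\Stab(v)$-invariant subset of $P^{-1}(O)$, so that these sets still cover $P^{-1}(\Omega_0)$. Apply the procedure of Lemma \ref{Lem:select}. The domains remain compact and open, since they have no boundary.

Let $S\subset Z^{(2)}\times\R$ be the union of the graphs of the functions $\tau_v\circ P$ over the resulting domains and their translates. We again call these graphs sections; each has a stabilizer of order at most $M$. Every orbit meets $S$, and consecutive visits are more than $\ell$ apart. The points which reach $S$ at a time in $(-T,T)$ form an open invariant set, so by cocompactness the return times are bounded. As the domains are compact and open, the return time is continuous, and the first return map $f:S\to S$ is an equivariant homeomorphism.

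\begin{lemma}\label{Lem:graph}
There is a locally finite directed graph $\mathcal G$ with a $\G$-action, having finitely many orbits and vertex stabilizers of order at most $M$, such that $(S,f)$ is equivariantly conjugate to the shift on bi-infinite paths in $\mathcal G$. Given finitely many points of $S$ with trivial stabilizer, we may arrange that the time-zero vertices of their paths have trivial stabilizer.
\end{lemma}

\begin{proof}
For a section $D$, put $\dist_D(z,z'):=\max_{g\in A(D)}\dist(g^{-1}z,g^{-1}z')$, and use the maximum over the two coordinates on $Z^{(2)}$. Let $B$ bound $\gp{\eta}{\xi}{g}$ for $(\eta,\xi)\in W(v)$ and $g\in A(v)$. Partition the sections $D$, equivariantly, into finitely many compact open pieces of $\dist_D$-diameter less than $\alpha_B$. The \emph{itinerary} of $u\in S$ is the sequence of pieces containing the points $f^ku$, $k\in\Z$.

The itinerary determines $u$. Indeed, the locations of the sections visited converge to the two endpoints of $P(u)$, and Corollary \ref{Cor:forward} then determines both coordinates in $Z$. By compactness, points of $D$ whose itineraries agree on $[-m,m]$ are uniformly close in $\dist_D$ when $m$ is large.

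By compactness again, there is $\alpha>0$ with the following property. If $u\in D$, then every pair in $Z^{(2)}$ which is $\alpha$-close in $\dist_D$ to the pair of $u$ defines a point $u'$ in the same piece, and $f^{\pm1}u'$ lie in the same sections as $f^{\pm1}u$.

Let $u$ and $u'$ lie over $(z_-,z_+)$ and $(z'_-,z'_+)$, and suppose that their itineraries agree on $[-m,m]$, with $m$ large. After translating, their section $D_0$ satisfies $o\in A(D_0)$. Let $u''\in D_0$ be the point over $(z_-,z'_+)$, and let $D_k$ be the section containing $f^ku'$. For $k\ge0$ and $g\in A(D_k)$, the product $\gp{g}{p(z'_-)}{o}$ is uniformly bounded. Theorem \ref{Thm:boundary}(3) therefore gives $\dist_{D_k}(z_-,z'_-)<\alpha$ for all $k\ge0$, provided that $m$ is large enough. By induction, $u''$ has the itinerary of $u'$ at all times $k\ge0$. In the same way, it has the itinerary of $u$ at all times $k\le0$.

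Thus any two itineraries sharing a word of length $2m+1$ can be spliced along that word. Let the vertices and edges of $\mathcal G$ be the words of lengths $2m+1$ and $2m+2$ which occur in itineraries. By splicing and compactness, the bi-infinite paths in $\mathcal G$ are exactly the itineraries. The stabilizer of a vertex preserves the section containing its central piece, so it has order at most $M$. If $u$ has trivial stabilizer, then each non-trivial element preserving its section changes its itinerary. It therefore moves the central word once $m$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}

By the Baire category theorem, some line $x_0$ has trivial stabilizer. Choose a point of $S$ on each of the finitely many flow lines above $x_0$, and apply Lemma \ref{Lem:graph} to these points.

\emph{The subshift.} Choose a representative in each orbit of vertices of $\mathcal G$. For each edge $e$ leaving a representative, choose $w(e)\in\G$ such that $w(e)^{-1}$ carries the terminus of $e$ to a representative. Regard $e$ as an edge between these two representatives. This defines a finite graph, and we let $\Sigma$ be its space of bi-infinite paths.

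For $\omega\in\Sigma$, put $w_0:=o$ and $w_{k+1}:=w_k\,w(\omega_k)$ for $k\in\Z$. Then $(w_k\omega_k)_k$ is a path in $\mathcal G$, and so defines a point $u(\omega)\in S$. We have $f(u(\omega))=w(\omega_0)\,u(\sigma\omega)$. Let $r(\omega)$ be the return time of $u(\omega)$, and put
\[
\pi(\omega):=P(u(\omega)),\qquad\Pi[\omega,t]:=[\Phi_t\pi(\omega)].
\]
The map $\Pi$ is continuous, commutes with the flows and satisfies \eqref{Eq:lift}.

If $\omega$ and $\omega'$ agree on $[-k,k]$, then $u(\omega)$ and $u(\omega')$ visit the same sections from time $-k$ to time $k$. The outermost of these are located at distance at least $k\ell-O(1)$ from the central one. So the endpoints of the two lines agree up to $O(e^{-ak\ell})$. Since $r$ is locally a difference of two functions $\tau_v$ evaluated at this line, it is H\"older continuous.

\emph{The fibers.} Let $u\in S$ have path $(e_k)_k$, and let $i_k$ be the origin of $e_k$. The sequences $\omega$ with $u(\omega)\in\G u$ are exactly those of the form $\omega_k=g_k^{-1}e_k$, where $(g_k)_{k\in\Z}$ satisfies
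\begin{equation}\label{Eq:frame}
\text{$g_k^{-1}i_k$ is a representative,}\qquad g_{k+1}=g_k\,w(g_k^{-1}e_k).
\end{equation}
For each $k$ there are $\#\Stab(i_k)\le M$ possible values of $g_k$, and each value determines all later terms. By compactness, \eqref{Eq:frame} has a solution. Distinct solutions differ at all sufficiently negative times, so there are at most $M$ solutions. There is only one if $\Stab(i_k)$ is trivial for arbitrarily negative $k$.

Hence $\Sus(\Sigma,r)$ maps onto $\G\backslash(Z^{(2)}\times\R)$ with fibers of size at most $M$. The latter space maps onto $\Fc$ with fibers of size at most $(d+1)^2$. This proves (3).

\emph{Doubly transitive points.} Let $[\eta,\xi,t]$ be doubly transitive, and fix $\xi_0\in E$. There are $g_k\to\xi$, within a bounded distance of the line $(\eta,\xi)$, such that $g_k^{-1}\xi\to\xi_0$. The fiber of $p$ over $\xi_0$ is a single point, so the diameter of $g_k^{-1}p^{-1}(\xi)$ tends to $0$. By Corollary \ref{Cor:forward}, $p^{-1}(\xi)$ is a single point. The same holds for $\eta$, so there is only one flow line above $(\eta,\xi)$.

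Modulo $\G$, this flow line accumulates in backward time on one of the flow lines above $x_0$, and hence at one of the chosen points of $S$. Its path therefore visits vertices with trivial stabilizer at arbitrarily negative times. This proves (2).

\emph{Mixing.} Restrict $\Pi$ to an irreducible component as in Lemma \ref{Lem:irreducible}; this preserves (2) and (3). The graph of this component contains two simple cycles and an edge which lies on the first but not on the second. Subdivide this edge so that the two cycles have coprime lengths, and divide the roof function equally among the new edges. The suspension flow is unchanged, and the base becomes topologically mixing. This proves (1). \qed

\section{Lower bounds}\label{Sec:lower}

Theorem \ref{Thm:lower} consists of the two propositions in this section.

\subsection{The dimension of the boundary}

\begin{proposition}
A coding that lifts has a fiber with at least $(d+1)^2$ points.
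\end{proposition}

\begin{proof}
By Lemma \ref{Lem:irreducible}, we may assume that $\Sigma$ is irreducible. The map $w$ in \eqref{Eq:lift} is locally constant, so after passing to a higher block presentation it depends only on $\omega_0$. Since $\pi(\Sigma)$ is compact, \eqref{Eq:lift} shows that the endpoints of $\pi(\omega)$ are
\[
\xi(\omega)=\lim_{k\to\infty}w(\omega_0)\cdots w(\omega_k),\qquad
\eta(\omega)=\lim_{k\to\infty}w(\omega_{-1})^{-1}\cdots w(\omega_{-k})^{-1}.
\]
The first depends only on the future of $\omega$, and the second only on its past.

As $\Pi$ is surjective, $X$ is a countable union of translates of the compact sets $\xi(\Sigma_i^+)$, where $\Sigma_i^+$ is the space of one-sided paths starting at the vertex $i$. One of these sets has dimension $d$. By the theorem of Hurewicz, there are $d+1$ distinct futures which start at a common vertex $i$ and have the same value of $\xi$. Likewise there are $d+1$ distinct pasts which end at a common vertex $j$ and have the same value of $\eta$.

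Let $u$ be a finite path from $j$ to $i$. Concatenate each past, the path $u$ starting at position $0$, and each future. This gives $(d+1)^2$ distinct sequences $\omega$ for which the points $\pi(\omega)=(x,t_\omega)$ lie on a single line $x$. The points $[\omega,-t_\omega]$ of the suspension all map to $[x,0]$.

If two of these points coincide, then $\omega'=\sigma^k\omega$ for some $k\ne0$, and the sum of $r$ along the $|k|$ intervening steps is $|t_\omega-t_{\omega'}|$. Since $\pi(\Sigma)$ is compact, $|k|\le k_0$ for a constant $k_0$ independent of $u$. Moreover, $u$ has period $|k|$. But $\Sigma$ is irreducible and is not a cycle, so we can choose $u$ longer than $k_0$ and with no period at most $k_0$. The $(d+1)^2$ points are then distinct.
\end{proof}

\subsection{Torsion}\label{Sec:torsion}

\begin{proposition}\label{Prop:torsion}
Every coding has a fiber with at least $M$ points.
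\end{proposition}

\begin{proof}
Assume that $M>1$, and let $H$ be a stabilizer of order $M$. Conjugating $H$ by the locations along a line that it fixes gives subgroups contained in a fixed ball. Hence the centralizer of $H$ is infinite, and it contains an element $g$ of infinite order. The group $H$ fixes the line $y:=(g^-,g^+)$ joining the repelling and attracting points of $g$. By the maximality of $M$, we have $H=\Stab(y,0)$. Let $\gamma\subset\Fc$ be the closed orbit defined by $y$.

Choose $k\in\G$ such that no non-trivial element of $H$ fixes $kg^+$, and put $x:=(g^-,kg^+)$. An element fixing $(x,0)$ has finite order and fixes $g^-$. It therefore fixes $g^+$ and belongs to $H$. So $\Stab(x,0)$ is trivial.

Fix $n\ge1$. For $h=(h_1,\dots,h_n)\in H^n$ and a large integer $T$, define
\[
x_h:=(g^-,\ kg^Th_1\,kg^Th_2\cdots kg^Th_n\,kg^+),
\]
and let $x_{\mathbf 1}$ be the line for which all $h_j$ are trivial. We claim that the following hold as $T\to\infty$.
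\begin{itemize}
\item[(a)] The $M^n$ lines $x_h$ are distinct, and they converge to $x$.
\item[(b)] There are times $t_0<\dots<t_n$ with $[x_{\mathbf 1},t_j]\to[x,0]$. For each $\delta>0$, there is $T_0$ independent of $T$ such that, for large $T$, the point $[x_{\mathbf 1},t]$ is within $\delta$ of $\gamma$ whenever $|t-t_j|>T_0$ for all $j$.
\item[(c)] The distance between $[x_h,t]$ and $[x_{\mathbf 1},t]$ tends to $0$, uniformly in $t\in\R$.
\end{itemize}

The north-south dynamics of $g$ show that each tail $kg^Th_j\cdots kg^+$ converges to $kg^+$. Since $H$ acts freely on the orbit of $kg^+$, this gives (a).

For (b), put $g_j:=(kg^T)^j$. In the same way, $g_j^{-1}x_{\mathbf 1}\to x$ for $0\le j\le n$. Furthermore, $(g_jkg^i)^{-1}x_{\mathbf 1}$ is close to $y$ when $i$ and $T-i$ are large. For $j=n$ it is enough that $i$ be large, and $g^ix_{\mathbf 1}$ is also close to $y$ for large $i$. These group elements follow the line $x_{\mathbf 1}$ with bounded steps, which gives (b).

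For (c), it suffices to change one entry $h_j$. Translate by the inverse of $kg^Th_1\cdots h_{j-1}kg^{\lfloor T/2\rfloor}$. As $g$ commutes with $H$, the two lines become $(\eta,\xi)$ and $(\eta,h_*\xi)$, where $h_*\in H$ and $(\eta,\xi)\to y$. By Lemma \ref{Lem:geom}(5), the point $(\eta,h_*\xi,t)$ is close to $(\eta,\xi,t)$ for $t\le0$, and close to $(h_*\eta,h_*\xi,t)$ for $t\ge0$. The last point is the image under $h_*$ of $(\eta,\xi,t+o(1))$, because $\kappa(h_*,y)=0$. By the same lemma, translating back changes the two time coordinates by amounts differing by $o(1)$. This gives (c).

Now suppose that $\Pi$ has finite multiplicity $m$. Fix a small $s_0>0$. The suspension flow is expansive \cite{BW}, so there is $\alpha>0$ such that two points whose orbits stay within $\alpha$ for all times differ by a time shift of at most $s_0$. Since $\gamma$ is periodic and the fibers are finite, we can take $\alpha$ so small that distinct points in a fiber over $\gamma$ are more than $2\alpha$ apart. By compactness, there is $\delta>0$ such that no two points at distance exactly $\alpha$ have images within $2\delta$ of each other and of $\gamma$. Take $T_0$ from (b), and let $T$ be large.

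Choose a preimage $u_h$ of each point $[x_h,0]$. By (b) and (c), at each time $t_j$ the orbit of $u_h$ is close to one of the at most $m$ preimages of $[x,0]$. If $M^n>m^{n+1}$, then two different indices $h,h'$ give the same preimage at every $t_j$. The orbits of $u_h$ and $u_{h'}$ are then less than $\alpha$ apart when $|t-t_j|\le T_0$. At all other times their distance cannot equal $\alpha$, so by continuity it is always less than $\alpha$.

It follows that $(x_{h'},0)$ is a translate of $(x_h,s)$ for some $|s|\le s_0$. Both points are close to $(x,0)$, which has trivial stabilizer. By properness, $x_h=x_{h'}$, contradicting (a). Thus $M^n\le m^{n+1}$ for every $n$, and so $M\le m$.
\end{proof}

Statements (a) and (c), with the triviality of $\Stab(x,0)$, also show that the flow on $\Fc$ is not expansive when $M>1$.

\section{Examples}\label{Sec:examples}

\subsection{Negatively curved manifolds}

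Let $V$ be a closed negatively curved manifold of dimension $n\ge2$, rescaled to have curvature at most $-1$. An orbit in the universal cover defines a strongly hyperbolic metric on $\G=\pi_1(V)$ \cite{NS}, and Hopf coordinates identify $\Fc$ with the geodesic flow on $T^1V$. Here $M=1$ and $d=n-1$. By Corollary \ref{Cor:exact}, the least multiplicity of a coding of the geodesic flow is exactly $n^2$, whatever the metric or the topology of $V$. Applying the theorem of Hurewicz to a cross section would give only the lower bound $2n-1$.

\subsection{Groups with torsion}

Let $\G$ be a cocompact lattice in $\mathrm{PSL}(2,\R)$. No non-trivial element of finite order fixes a boundary point, so $M=1$ and the least multiplicity is $4$.

Next let $\G=(H\times\Z)*\Z$, where $H$ is any finite group. This group is virtually free and $\G_0$ is trivial. Every finite subgroup is conjugate into $H$, and $H$ fixes the two endpoints of the first factor $\Z$. Hence $M=\#H$, and the least multiplicity is $\#H$ although $d=0$. In particular, no bound depending only on $d$ holds for all hyperbolic groups.

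\end{document}
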